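\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\newcommand{\GL}{\mathrm{GL}}
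\newcommand{\BB}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\Ru}{\mathrm{R}_{\mathrm u}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sira}{\xrightarrow{\sim}}

\title[Non-abelian gerbes]{Decompositions of derived categories of non-abelian gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergh and Schn\"urer split the derived category of a gerbe with diagonalizable band into categories of twisted sheaves. We show that a gerbe with affine inertia over an algebraic stack has such a splitting, indexed by an \'etale cover of the base, exactly when its inertia is linearly reductive.

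We then classify the smooth affine stabilizers for which there is a semi-orthogonal decomposition of this kind. In every characteristic, the conditions are that the number of components is invertible and that some cocharacter contracts the unipotent radical. In particular, we determine all linear algebraic groups whose representations admit a full exceptional collection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sheaves on a gerbe are representations of a group that varies in a family and is known only up to inner automorphisms. For diagonalizable groups, they reduce to twisted sheaves on the base. Extending work of Lieblich \cite{Li}, Bergh and Schn\"urer \cite[Theorem~5.4]{BS} proved that
\begin{equation}\label{eq:BS}
\D_\qc(X)\cong\prod_{\chi}\D_{\qc,\chi}(X)
\end{equation}
for every gerbe $X$ with diagonalizable band over an algebraic stack $S$. Here $\chi$ runs through the characters of the band, and each factor is a category of twisted complexes on $S$.

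We ask which other gerbes can be built from twisted sheaves. Monodromy may permute the irreducible representations, so we allow the twisted sheaves to live on a \emph{covering} of $S$. By this we mean a morphism that is locally a disjoint union of finite \'etale morphisms. Our first result gives the exact range of \eqref{eq:BS}.

\begin{mtheorem}[see Theorem~\ref{t:linred}]\label{m:1}
Let $S$ be an algebraic stack and $X\to S$ a gerbe with linearly reductive inertia. There are a canonical covering $\widehat X\to S$, a class $\alpha\in\HH^2(\widehat X_{\mathrm{fppf}},\Gm)$ and an equivalence
\[
\D_{\qc,\alpha}(\widehat X)\sira\D_\qc(X)
\]
which is t-exact, $S$-linear and compatible with base change. Conversely, a gerbe with affine inertia that admits such an equivalence has linearly reductive inertia.
\end{mtheorem}

For finite groups over $\mathbb C$, this description was proposed by Hellerman, Henriques, Pantev, Sharpe and Ando \cite{HHPSA}, and Tang and Tseng \cite{TT} established it for sheaves on gerbes over orbifolds. Theorem~\ref{m:1} allows groups of positive dimension, non-reduced groups and mixed characteristic.

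Linear reductivity excludes $\GL_2$ over $\bZ$ as well as all proper parabolic subgroups. For such groups one can only hope for a semi-orthogonal decomposition. Over an algebraically closed field, this amounts to a full exceptional collection, usually infinite, in the category $\D_\pf(\BB G)$ of perfect complexes. Our main result decides when there is one. We say that a smooth affine group $G$ has \emph{graded radical} if some cocharacter of $G$ has only strictly positive weights on the Lie algebra of the unipotent radical.

\begin{mtheorem}[see Theorem~\ref{t:classification}]\label{m:2}
Let $G$ be a smooth affine group, not necessarily connected, over an algebraically closed field $k$. The following are equivalent.
\begin{enumerate}
\item The category $\D_\pf(\BB G)$ has a full exceptional collection.
\item For the conjugation action, $\HH^{>0}(G,\cO(G))=0$ and $\cO(G)^G$ is spanned by characters of representations.
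\item The group $G$ has graded radical and $|\pi_0(G)|$ is invertible in $k$.
\end{enumerate}
\end{mtheorem}

In (a), the exceptional objects may be arbitrary complexes, indexed by an arbitrary totally ordered set. Groups with graded radical are familiar from non-reductive geometric invariant theory \cite{BDHK}. For connected groups, the implication from (c) to (a) combines two known ideas. One is the exceptionality of Weyl modules, which goes back to \cite{CPSK} (see \cite{Ef} for $\GL_n$ over $\bZ$). The other is the weight decomposition on a $\Theta$-stratum \cite{HL}. The substance of the theorem is the converse, which we have not found in the literature. We prove it by comparing Hochschild homology with invariant functions on fibers of the adjoint quotient.

The decomposition also exists in families. To order its components we use a \emph{grading} of the gerbe, which is a conjugacy class of cocharacters contracting the unipotent radical (Definition~\ref{d:grading}).

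\begin{mtheorem}[see Theorem~\ref{t:graded} and Proposition~\ref{p:gradings}]\label{m:3}
Let $S$ be a quasi-compact algebraic stack. Let $X\to S$ be a gerbe with smooth affine inertia and finite component group, whose geometric stabilizers satisfy the conditions of Theorem~\ref{m:2}. Every grading of $X$ gives a semi-orthogonal decomposition
\[
\D_\pf(X)=\bigl\langle\,\D^{\fs}_{\pf,\alpha_i}(S_i)\,\bigr\rangle_{i\in\bZ\times\bN}
\]
into categories of finitely supported twisted perfect complexes on coverings $S_i\to S$. A grading always exists locally on $S$. It exists globally if the stabilizers have reductive identity components, or if $S$ is the spectrum of a field.
\end{mtheorem}

Thus Theorem~\ref{m:2}(c) is also the exact local criterion for such families (Corollary~\ref{c:local}). The restriction to perfect complexes is needed. In characteristic $p$, the components generate $\D_\qc(\BB G)$ under coproducts only if $G$ is linearly reductive (Theorem~\ref{t:unbounded}). We do not classify the non-smooth groups that have a full exceptional collection.

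The closest recent work takes other directions. Samokhin--van der Kallen \cite{SvdK} and Ananyevskiy--Samokhin \cite{AS} decompose the representations of a parabolic subgroup relative to those of the ambient semisimple group. The second paper thereby extends the decomposition of Brauer--Severi schemes to twisted flag varieties over smooth varieties. The decompositions of Bu--P\u{a}durariu--Toda specialize, for a connected complex reductive group, to the splitting by highest weights \cite[Example~2.2.1]{BPT}.

\subsection*{Outline}
Section~\ref{s:kernels} sets up twisted kernels and descent. Theorem~\ref{m:1} is proved in Section~\ref{s:linred}, Theorem~\ref{m:3} in Section~\ref{s:graded}, and Theorem~\ref{m:2} in Section~\ref{s:classification}. The last section treats unbounded complexes.

\subsection*{Notation and conventions}
We follow \cite{BS} for algebraic stacks and for the category $\D_{\qc,\alpha}$ of $\alpha$-twisted complexes. Functors between derived categories are derived. The word \emph{locally} refers to the fppf topology. A gerbe $X\to S$ is locally of the form $\BB G$ for a flat, finitely presented group $G$, which we always assume to be affine. Its \emph{inertia} is the relative inertia $I_{X/S}$. The group $G$ is \emph{linearly reductive} if taking invariants is exact over affine bases. Reductive group schemes have connected fibers.

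We regard $\D_\qc(X)$ as a stable $\infty$-category. It satisfies fppf descent, and its t-structure is left complete (see \cite[Section~1]{HR} and \cite[Appendix~B]{HNR}).

In a semi-orthogonal decomposition $\langle\mathcal A_i\rangle_{i\in I}$, the set $I$ is totally ordered, $\Hom(\mathcal A_i,\mathcal A_j)=0$ for $i>j$, and every object is a finite extension of objects of the $\mathcal A_i$. A \emph{full exceptional collection} over $k$ is a family $(E_i)_{i\in I}$ that generates the category as a thick subcategory and satisfies $\RHom(E_i,E_i)=k$ and $\RHom(E_i,E_j)=0$ for $i>j$.

\section{Coverings and twisted kernels}\label{s:kernels}

Let $X\to S$ be a morphism of algebraic stacks. We write $X_R$ for its base change along $\Spec R\to S$.

\begin{definition}
A \emph{covering} is a representable \'etale morphism $S'\to S$ which, locally on $S$, is a disjoint union of finite \'etale morphisms. A twisted complex on $S'$ is \emph{finitely supported} if, locally on $S$, it vanishes on all but finitely many of these pieces. The finitely supported $\alpha$-twisted perfect complexes form the category $\D^\fs_{\pf,\alpha}(S')$.
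\end{definition}

\begin{remark}[Descent]\label{r:descent}
For any covering sieve of morphisms $\Spec R\to S$, we have $\D_\qc(X)=\lim_R\D_\qc(X_R)$. The same holds for full subcategories defined by local conditions. We use three formal properties of such limits.
\begin{enumerate}
\item A limit of fully faithful functors is fully faithful. An object lies in its essential image if it does so for every $R$.
\item Adjoints which exist for every $R$ and commute with base change assemble to an adjoint on the limit \cite[Corollary~4.7.4.18]{Lu}.
\item Decompositions $\langle\mathcal A_R,\mathcal B_R\rangle$ preserved by base change give a decomposition $\langle\lim\mathcal A_R,\lim\mathcal B_R\rangle$. Indeed, (b) applies to the right adjoints of the inclusions of the $\mathcal B_R$.
\end{enumerate}
See \cite{BS2,AE} for descent of semi-orthogonal decompositions in general.
\end{remark}

\begin{construction}\label{c:kernel}
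Let $S'\to S$ be a covering and $\cM\to S'$ a $\Gm$-gerbe. Let $\cE$ be a vector bundle of weight $1$ on $\cM\times_SX$, and denote the projections to $\cM$ and $X$ by $p$ and $q$.

The functor $q^*$ has a t-exact left adjoint $q_!$ commuting with base change on $S$. By Remark~\ref{r:descent}(b), it suffices to see this when $S'$ is a disjoint union of finite \'etale $S$-schemes. In that case one projects to weight zero \cite[Theorem~5.4, Proposition~5.7]{BS}, pushes forward from each piece, and takes the direct sum.

Put $\alpha=[\cM]^{-1}$. By \cite[Corollary~5.8]{BS}, the category $\D_{\qc,\alpha}(S')$ is the weight $-1$ part of $\D_\qc(\cM)$. We define
\[
\Phi_\cE\colon\D_{\qc,\alpha}(S')\to\D_\qc(X),\qquad F\mapsto q_!(\cE\otimes p^*F).
\]
This functor is $S$-linear and commutes with coproducts and base change. It is t-exact if $X\to S$ is flat. If $\cM_R$ is a disjoint union of copies of $\BB\Gm$, then $\cE$ is a family $(E_\lambda)$ of bundles on $X_R$, and the functor becomes
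\[
(F_\lambda)\mapsto\bigoplus_\lambda E_\lambda\otimes_RF_\lambda.
\]
\end{construction}

\section{Linearly reductive gerbes}\label{s:linred}

A \emph{$G$-lattice} over a ring $R$ is a $G$-module which is finitely generated and projective over $R$.

\begin{lemma}\label{l:lattice}
Let $G$ be linearly reductive over $R$, and let $E$ and $E'$ be $G$-lattices. Then $\Hom_G(E,E')$ is finitely generated and projective, and its formation commutes with base change.
\end{lemma}

\begin{proof}
Put $N=E^\vee\otimes E'$. Invariants are exact and commute with direct sums, so $(N\otimes_RM)^G=N^G\otimes_RM$ for every $R$-module $M$. This gives base change. It also shows that $N^G\to N$ is universally injective, so $N/N^G$ is finite and flat. It remains to show that its rank is locally constant.

The rank of a finite flat module is constant along specializations, so it suffices to prove constructibility. The rank in question is the fiberwise rank of the map $N\to N\otimes\cO(G)$ whose kernel is $N^G$. This function is constructible for any finitely presented affine $G$. Indeed, by approximation and noetherian induction we may work generically over a noetherian domain. There the target is free by generic freeness, and the map lands in a summand of finite rank.
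\end{proof}

Let $X\to S$ be a gerbe with linearly reductive inertia. Let $\cM$ be the stack over $S$ whose $R$-points are the vector bundles on $X_R$ that are simple representations on all geometric fibers. Let $\widehat X$ be its sheaf of isomorphism classes on the big site of $S$.

\begin{proposition}\label{p:dual}
The morphism $\widehat X\to S$ is a covering, and $\cM\to\widehat X$ is a $\Gm$-gerbe.
\end{proposition}

\begin{proof}
A linearly reductive group scheme is \'etale locally a closed subgroup of some $\GL_n$ \cite[Section~6]{AHR}. We may therefore assume that $S=\Spec R$ and $X=\BB G$ with $G\subset\GL_{n,R}$.

Let $E$ and $E'$ be objects of $\cM$. By Lemma~\ref{l:lattice} and Schur's lemma, $\Hom_G(E,E')$ is locally free of rank at most one. Where its rank is one, the evaluation map $E\otimes\Hom_G(E,E')\to E'$ is an isomorphism, since it is one on fibers. Hence the isomorphisms from $E$ to $E'$ form a $\Gm$-torsor over an open and closed subscheme. In particular, $\cM\to\widehat X$ is a $\Gm$-gerbe.

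Choose $\GL_n$-lattices $V_1\subset V_2\subset\cdots$ exhausting the regular representation $\bZ[\GL_n]$. Put $W_m=\bigoplus_{j\le m}V_j^\vee\otimes R$. For any $G$-module $N$, exactness of invariants gives a surjection
\[
\bigoplus_j(N\otimes V_j)^G\to(N\otimes\cO(G))^G\cong N.
\]
Consequently, over $R$ and after any base change,
\begin{equation}\label{eq:detect}
\Hom_G(W_m,N)=0\text{ for all }m\quad\Longrightarrow\quad N=0.
\end{equation}

Let $\widehat X_m\subset\widehat X$ be the locus where $\Hom_G(W_m,E)$ has positive rank. These are increasing open and closed subsheaves, and they cover $\widehat X$ by \eqref{eq:detect}. The algebra $\End_G(W_m)$ is finite locally free with semisimple geometric fibers. It is therefore separable, and \'etale locally a product of matrix algebras \cite[Chapter~III]{KO}. Matrix units then give a decomposition
\begin{equation}\label{eq:split}
W_m\cong\bigoplus_jE_j^{\oplus n_j},\qquad\Hom_G(E_j,E_l)=\delta_{jl}R.
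\end{equation}
The $E_j$ are objects of $\cM$. By the second paragraph, they identify $\widehat X_m$ with a finite disjoint union of copies of the base. Thus $\widehat X_m$ is finite \'etale over $S$, and $\widehat X=\coprod_m(\widehat X_m\setminus\widehat X_{m-1})$.
\end{proof}

\begin{theorem}\label{t:linred}
Let $X\to S$ be a gerbe with linearly reductive inertia, and let $\cE$ be the universal bundle on $\cM\times_SX$. Then
\[
\Phi_\cE\colon\D_{\qc,\alpha}(\widehat X)\to\D_\qc(X)
\]
is an equivalence.

Conversely, let $X\to S$ be a gerbe with affine inertia. Suppose that there are a covering $S'\to S$, a class $\alpha$ and, for every $\Spec R\to S$, a t-exact $R$-linear equivalence $\D_{\qc,\alpha}(S'_R)\cong\D_\qc(X_R)$. Then the inertia is linearly reductive.
\end{theorem}

\begin{proof}
By Remark~\ref{r:descent}(a), we may work in the local setting of the previous proof. The source of $\Phi_\cE$ is the product of the categories attached to the pieces $\widehat X_m\setminus\widehat X_{m-1}$. Write $\Phi_m$ for the restrictions of $\Phi_\cE$ to the factors. Their right adjoints $\Psi_m$ are the components of $F\mapsto p_*(\cE^\vee\otimes q^*F)$. Since $\BB G\to S$ has cohomological dimension zero, the $\Psi_m$ commute with coproducts and base change \cite[Theorem~2.6]{HR}.

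For full faithfulness it is thus enough to show that $\mathrm{id}\to\Psi_m\Phi_m$ is invertible and that $\Psi_l\Phi_m=0$ for $l\ne m$. For each pair $(l,m)$, we may check this on an \'etale cover where \eqref{eq:split} holds for the larger index. There it follows from
\[
\RHom_G(E_j,E_{j'}\otimes_RF)=\Hom_G(E_j,E_{j'})\otimes_RF.
\]
If all $\Psi_mF$ vanish, then \eqref{eq:split} gives $\RHom_G(W_m,F)=0$ for all $m$. By exactness of invariants and \eqref{eq:detect}, all cohomology modules of $F$ vanish. So the right adjoint of $\Phi_\cE$ is conservative, and $\Phi_\cE$ is an equivalence.

For the converse, we may assume that $X_R=\BB G$ and that $S'_R$ is a disjoint union of finite \'etale $R$-schemes. The equivalence restricts to the hearts. The trivial representation $\cO$ is a finitely presented object, and $M\mapsto\cO\otimes_RM$ is exact. The corresponding twisted sheaf is therefore finitely presented, finitely supported and flat over $R$. It is thus a twisted vector bundle on an affine scheme, and so a projective object. Hence $\Hom_G(\cO,-)$ is exact.
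\end{proof}

\begin{remark}
If the band is diagonalizable with character group $A$, then $\widehat X=A\times S$. The copy of $S$ indexed by $\chi$ contributes $\D_{\qc,\chi}(X)$, and we recover \eqref{eq:BS}. The case of $\Gm$-gerbes was an input to Construction~\ref{c:kernel}.
\end{remark}

\section{Graded gerbes}\label{s:graded}

In this section, $X\to S$ is a gerbe with smooth affine inertia. We assume that its component group $I_{X/S}/I_{X/S}^0$ is \emph{tame}, that is, finite \'etale of order invertible on $S$.

\subsection{Gradings}

\begin{definition}\label{d:grading}
A cocharacter $\xi$ of a smooth affine group scheme $G$ is a \emph{grading cocharacter} if its weights on $\Lie G$ are non-negative and its centralizer in $G^0$ is reductive.

A \emph{grading} of $X$ assigns to each point $x$ of $X$, with values in a scheme, a subsheaf of $\underline{\Hom}(\Gm,\Aut_{X/S}(x))$ which is locally the $\Aut_{X/S}(x)^0$-conjugacy class of a grading cocharacter. The assignment must be compatible with pull-backs and isomorphisms.
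\end{definition}

Let $\xi$ be a grading cocharacter with centralizer $L$ in $G^0$. By \cite[Proposition~2.1.8]{CGP}, we have
\begin{equation}\label{eq:levi}
G^0=G_+\rtimes L,
\end{equation}
where $G_+$ is the smooth subgroup contracted to the identity by $\xi$. Indeed, the right side is a smooth closed subgroup with the same Lie algebra as $G^0$. All $\xi$-weights on the augmentation ideal of $\cO(G_+)$ are negative.

\begin{proposition}\label{p:gradings}
Suppose that all geometric stabilizers of $X\to S$ have graded radical. Then $X$ has a grading locally on $S$. It has a global grading if $I^0_{X/S}$ is reductive or if $S$ is the spectrum of a field.
\end{proposition}

\begin{proof}
In the reductive case, take the trivial cocharacter.

Next let $G$ have graded radical over an algebraically closed field. Choose a cocharacter of a maximal torus $T$ that is positive on $\Lie\Ru G$. The sum $\xi$ of its translates under the finite group $N_G(T)/Z_G(T)$ is still positive on $\Lie\Ru G$, and it vanishes on the roots of $G^0/\Ru G$. So $\xi$ is a grading cocharacter. Since $N_G(T)$ meets every component of $G$, the $G^0$-conjugacy class of $\xi$ is $G$-stable. It defines a grading of $\BB G$.

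Over an arbitrary field, choose a finite Galois extension over which $X$ has a point whose stabilizer $G$ has a split maximal torus $T$. The lattice of $N_G(T)$-invariant cocharacters of $T$ is canonically independent of the point and of $T$, so the Galois group acts on it. Its elements that are positive on the geometric unipotent radical form a non-empty Galois-stable semigroup. The sum over a Galois orbit gives a grading that descends.

Finally, let $X=\BB G$ over an affine scheme, and fix a point of the base. Choose $\xi$ as above over the separable closure of its residue field. The scheme of cocharacters is smooth \cite[XI, 4.2]{SGA3}, so $\xi$ extends to an \'etale neighborhood. Non-negativity of the weights is an open condition, and so is reductivity of the centralizer \cite[XIX, 2.6]{SGA3}. We may choose sections $g$ representing the components of $G$. The transporter in $G^0$ from $\xi$ to $g\xi g^{-1}$ is smooth \cite[XI, 5.2]{SGA3} and non-empty over our point. After shrinking, the class of $\xi$ is therefore $G$-stable.
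\end{proof}

\subsection{Highest weights}

Let $G=G_+\rtimes L$ be as in \eqref{eq:levi}, with connected fibers, over an arbitrary ring $R$. Assume that $L$ is split, with maximal torus $T$ and Borel subgroup $B_L$. Declare the roots of $B_L$ to be positive, and let $2\rho^\vee$ be the sum of the positive coroots. Write $B=G_+\rtimes B_L=U\rtimes T$, where $U$ is unipotent.

The \emph{degree} of a weight $\mu$ is
\[
\deg\mu=(\langle\mu,\xi\rangle,\langle\mu,2\rho^\vee\rangle)\in\bZ^2.
\]
We order $\bZ^2$ lexicographically. All weights of the augmentation ideal of $\cO(U)$ then have negative degree. The degree on a Weyl group orbit is largest at the dominant weight, where it lies in $I=\bZ\times\bN$. Let $\Lambda_i$ be the set of dominant weights of degree $i$.

For $\lambda$ dominant, let $V(\lambda)=(\ind_B^GR_{-\lambda})^\vee$ be the Weyl module. It is a lattice whose $\lambda$-weight space has rank one and whose other weights have smaller degree \cite[II.8]{Ja}. All its weights have the same pairing with $\xi$.

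For $F\in\D_\qc(\BB G)$, let $F_\mu\in\D(R)$ denote the weight components of its restriction to $T$. Let $\cF_{\le i}$ consist of those $F$ with $F_\mu=0$ whenever $\deg\mu>i$. Define $\cF_{<i}$ similarly.

\begin{lemma}\label{l:highest}
For $F\in\cF_{\le i}$ and $\lambda\in\Lambda_i$, restriction to the highest weight space gives an isomorphism $\RHom_G(V(\lambda),F)\sira F_\lambda$. The functor
\[
\Phi_i\colon\prod_{\lambda\in\Lambda_i}\D(R)\to\cF_{\le i},\qquad(M_\lambda)\mapsto\bigoplus_\lambda V(\lambda)\otimes_RM_\lambda,
\]
is fully faithful, and $\cF_{\le i}=\langle\cF_{<i},\im\Phi_i\rangle$.
\end{lemma}

\begin{proof}
Kempf vanishing on $G/B=L/B_L$ and the projection formula give
\[
\RHom_G(V(\lambda),F)=\RHom_B(R_\lambda,F).
\]
We claim that the map from this complex to $F_\lambda$ is invertible. Both sides are left t-exact in $F$ and take $F=\lim_n\tau_{\ge-n}F$ to the corresponding limit. Since $\cF_{\le i}$ is stable under truncation, we may assume that $F$ is a module.

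The left side is then the weight $\lambda$ part of the normalized cobar complex of $U$. Its $n$-th term is $(F\otimes\mathfrak m^{\otimes n})_\lambda$, where $\mathfrak m\subset\cO(U)$ is the augmentation ideal. For $n>0$, all weights of $F\otimes\mathfrak m^{\otimes n}$ have degree less than $i$, so this term vanishes. The claim follows.

Thus the right adjoint of $\Phi_i$ is $F\mapsto(F_\lambda)_{\lambda\in\Lambda_i}$. The description of the weights of $V(\lambda)$ shows that the unit is invertible. The kernel of the right adjoint is $\cF_{<i}$, because the weights of $F$ are stable under the Weyl group.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{t:graded}
Let $S$ be an algebraic stack and $X\to S$ a gerbe with smooth affine inertia, tame component group and a grading. For $i\in I$ there are a covering $S_i\to S$, a class $\alpha_i\in\HH^2((S_i)_{\mathrm{fppf}},\Gm)$ and a fully faithful functor
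\[
\Phi_i\colon\D_{\qc,\alpha_i}(S_i)\to\D_\qc(X).
\]
These functors are t-exact, $S$-linear and compatible with base change, and we have $\Hom(\im\Phi_i,\im\Phi_j)=0$ for $i>j$. If $S$ is quasi-compact, then
\[
\D_\pf(X)=\bigl\langle\,\Phi_i\D^\fs_{\pf,\alpha_i}(S_i)\,\bigr\rangle_{i\in I}.
\]
\end{theorem}

\begin{proof}
\textbf{Connected stabilizers.}
A \emph{chart} consists of a morphism $\Spec R\to S$, a trivialization $X_R\cong\BB G$, a cocharacter $\xi$ belonging to the grading, and a splitting of its centralizer with a Borel pair $(T,B_L)$. The morphisms that admit a chart form a covering sieve. Two charts over the same base are locally isomorphic as data $(G,\xi,T,B_L)$. This follows from the definitions of gerbe and grading, and from local conjugacy of Borel pairs. Such isomorphisms preserve Weyl modules and degrees.

Hence the conditions defining $\cF_{\le i}$ and $\cF_{<i}$ give subcategories $\cF_{\le i}(X)$ and $\cF_{<i}(X)$ of $\D_\qc(X)$. Let $\cM_i$ be the stack over $S$ of vector bundles on $X$ that are, locally in a chart, isomorphic to some $V(\lambda)$ with $\lambda\in\Lambda_i$. Lemma~\ref{l:highest} gives $\Hom_G(V(\lambda),V(\mu))=\delta_{\lambda\mu}R$ for $\lambda,\mu\in\Lambda_i$, over every ring. So in a chart $\cM_i\cong\Lambda_i\times\BB\Gm$. Thus $\cM_i$ is a $\Gm$-gerbe over a covering $S_i\to S$.

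Apply Construction~\ref{c:kernel} to the universal bundle. The resulting functor $\Phi_i$ is, in each chart, the functor of Lemma~\ref{l:highest}. By Remark~\ref{r:descent}, it is fully faithful and
\begin{equation}\label{eq:step}
\cF_{\le i}(X)=\langle\cF_{<i}(X),\im\Phi_i\rangle.
\end{equation}
Semi-orthogonality follows, since $\im\Phi_j\subset\cF_{<i}(X)$ for $j<i$.

The functor $\Phi_i$ takes finitely supported perfect complexes to perfect complexes. Now let $S$ be quasi-compact and let $F\ne0$ be perfect. In each chart, $F$ has finitely many non-zero weight components, and they are perfect. So only finitely many degrees occur in $F$. The largest one, say $i$, lies in $I$. By \eqref{eq:step} there is a triangle
\[
\Phi_i(M)\to F\to F'
\]
with $F'\in\cF_{<i}(X)$. In a chart we have $M=(F_\lambda)_{\lambda\in\Lambda_i}$. Hence $M$ is perfect and finitely supported, and $F'$ is perfect. Every first coordinate of a degree of $F'$ already occurs for $F$. The lexicographic product of a finite set with $\bN$ is well ordered, so repeating this step reaches zero.

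\textbf{The general case.}
Rigidification along $I^0_{X/S}$ \cite[Theorem~A.1]{AOV} factors our gerbe as $X\to X'\to S$. The first morphism is a graded gerbe with connected stabilizers. The second is locally $\BB\Gamma$ for a finite group $\Gamma$ of invertible order. The connected case, applied over the stack $X'$, yields $\Gm$-gerbes $\cM_i\to X'_i$ over coverings of $X'$. It remains to describe the weight $-1$ part of $\D_\qc(\cM_i)$ over $S$.

Locally on $S$, we have $X'_i=[(\Lambda_i\times\Spec R)/\Gamma]$ for an action of $\Gamma$ over $R$. The quotient sheaf of this action is a disjoint union of finite \'etale $R$-schemes. Hence $\cM_i$ is a gerbe over a covering $S'_i\to S$. Its inertia is locally a central extension of a subgroup $\Gamma'\subset\Gamma$ by $\Gm$, and so is linearly reductive.

By Theorem~\ref{t:linred}, the weight $-1$ part of $\D_\qc(\cM_i)$ is $\D_{\qc,\alpha_i}(S_i)$, where $S_i\subset\widehat{\cM}_i$ is the open and closed locus of simple representations of weight $-1$. The squares of their dimensions add up to the locally constant function $|\Gamma'|$. So the covering $S_i\to S'_i$ is finite, and $S_i\to S$ is a covering. Locally on $S'_i$ the equivalence has the form $(F_j)\mapsto\bigoplus E_j\otimes F_j$, with finitely many non-zero lattices $E_j$. It therefore identifies the finitely supported perfect complexes on the two sides.
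\end{proof}

\section{Groups with a full exceptional collection}\label{s:classification}

Throughout this section, $G$ is a smooth affine group over an algebraically closed field $k$. It acts on itself by conjugation. We fix a Borel subgroup $B=U\rtimes T$ of $G^0$, so that $U$ contains $\Ru G$. A \emph{character of a representation} is its trace function. We consider the condition
\begin{equation}\label{eq:H}
\HH^{>0}(G,\cO(G))=0,\quad\text{and $\cO(G)^G$ is spanned by such characters.}\tag{H}
\end{equation}

\subsection{Hochschild homology}

In characteristic zero, the description of Hochschild homology in the next proof is a case of \cite{BFN}. We give an argument that works in all characteristics.

\begin{proposition}\label{p:hochschild}
If $\D_\pf(\BB G)$ has a full exceptional collection, then \eqref{eq:H} holds.
\end{proposition}

\begin{proof}
Regard $\cC=\D_\pf(\BB G)$ and $\cC_2=\D_\pf(\BB(G\times G))$ as dg categories. Let $\delta^*\colon\Ind\cC_2\to\Ind\cC$ be restriction to the diagonal. In $\Ind\cC_2$, form the derived coend, or two-sided bar construction,
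\[
\mathcal R=\int^{E\in\cC}E^\vee\boxtimes E.
\]
Evaluation defines a map $\delta^*\mathcal R\to k$. For $M,N\in\cC$, the K\"unneth formula and the Yoneda lemma show that it induces an isomorphism
\begin{align*}
\RHom(M^\vee\boxtimes N,\mathcal R)&=\int^E\RHom(E,M)\otimes\RHom(N,E)\\
&\sira\RHom(N,M)=\RHom(M^\vee\otimes N,k).
\end{align*}
External products generate $\cC_2$, since they include all simple representations. So $\mathcal R$ represents the functor $\RHom(\delta^*(-),k)$ on $\cC_2$.

The ind-object formed by the finite-dimensional submodules of $\cO(G)=\ind_G^{G\times G}k$ represents the same functor. This follows from Shapiro's lemma, as $(G\times G)/G$ is affine, and from the fact that rational cohomology commutes with filtered colimits of modules. The two ind-objects are therefore isomorphic. For a representation $E$, the canonical map $E^\vee\boxtimes E\to\mathcal R$ corresponds to evaluation, so it becomes the matrix coefficient map.

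Apply the colimit-preserving functor $\RHom_{\Ind\cC}(k,\delta^*(-))$. We obtain
\[
\int^E\RHom(E,E)\cong\mathrm R\Gamma(G,\cO(G)).
\]
The left side is the Hochschild complex of $\cC$. The class of $\mathrm{id}_E$ goes to the character of $E$. These classes are additive in triangles, so for a complex $E$ we get a virtual character.

By Morita invariance \cite[Section~5.3]{Ke}, we may compute the Hochschild complex using only the objects $E_i$ of a full exceptional collection. A cyclic tensor product of morphism complexes that involves two different indices has an acyclic factor. The remaining terms give one copy of the Hochschild complex of $k$ for each $i$. Hence the homology lies in degree zero and is spanned by the classes of the $\mathrm{id}_{E_i}$.
\end{proof}

\subsection{Fibers of the adjoint quotient}

Let $s\in G$ normalize $B$ and $T$, and assume that $s^n\in T$ for some $n\ge1$. The $T$-conjugacy class of $s$ is $sT'$, where $T'$ is the subtorus of elements $s^{-1}tst^{-1}$. Put
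\[
C=sT'U,\qquad r=\dim T/T'.
\]
Let $D\subset G$ be the union of the conjugates of the component $sG^0$.

\begin{lemma}\label{l:fiber}
Assume \eqref{eq:H}. There are $x_1,\dots,x_r\in\cO(D)^G$ whose zero scheme $Y\subset D$ contains $C$, has pure codimension $r$, and satisfies $\dim_k\cO(Y)^G<\infty$.
\end{lemma}

\begin{proof}
Characters of representations factor through $G/\Ru G$. By \eqref{eq:H}, the ring $J=\cO(D)^G$ is therefore the ring of invariants of $G/\Ru G$ on the image of $D$. This group has reductive identity component. Hence $J$ is finitely generated and $D\to\Spec J$ is surjective.

Since $U$ is a normal unipotent subgroup of $N_G(B)$, characters are constant on the $U$-cosets in $sB$. They are also invariant under $T$. So the map $sB\to\Spec J$ factors through $Q=sT/T'$.

The map $Q\to\Spec J$ has finite fibers. Indeed, the characteristic polynomial of $x^n$ in a faithful representation has coefficients in $J$. For $x\in sT$, it determines $x^n\in T$ up to finitely many possibilities. Moreover,
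\[
(st)^n=s^n\prod_{j=0}^{n-1}s^{-j}ts^j,
\]
and the kernel of the norm map on the right has identity component $T'$.

We can therefore choose $x_1,\dots,x_r\in J$, one at a time, so that they vanish at $s$ and have finitely many common zeros on $Q$. Every element of $G$ normalizes a Borel subgroup \cite[Theorem~7.2]{St}, so every element of $D$ is conjugate into $sB$. Thus $Y$ is covered by the conjugates of finitely many cosets $stT'U$. Each coset is $B$-stable of dimension $\dim B-r$. It follows that $\dim Y\le\dim G-r$, so $Y$ is a complete intersection of codimension $r$.

The Koszul complex on the $x_j$ resolves $\cO(Y)$ by sums of copies of $\cO(D)$. This module is a direct summand of $\cO(G)$, so it has no higher $G$-cohomology. Hence $\cO(Y)^G=J/(x_1,\dots,x_r)$. The spectrum of this finitely generated algebra is the image of $Y$, which is finite.
\end{proof}

\subsection{Positive characteristic}

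\begin{proposition}\label{p:charp}
If $k$ has characteristic $p>0$ and \eqref{eq:H} holds, then $G$ has graded radical and $p$ does not divide $|\pi_0(G)|$.
\end{proposition}

\begin{proof}
We first show that $\cO(U)^B=k$. Take $Y$ from Lemma~\ref{l:fiber} for $s=1$. The ring $\cO(Y)^{G^0}$ is integral over $\cO(Y)^G$, so each of its elements takes finitely many values. Applying this to characteristic polynomials, we see that the unipotent elements of $G^0$ are the points of an open and closed subscheme $Y_1\subset Y$.

The Springer map $\widetilde Y=G^0\times^BU\to Y_1$ is proper and surjective. Its fibers are connected, being the varieties of Borel subgroups containing a given unipotent element \cite[6.5]{Hu}. So $\Spec\cO(\widetilde Y)\to Y_1$ is a finite universal homeomorphism.

An element $f\in\cO(U)^B$ defines a $G^0$-invariant function on $\widetilde Y$. Some $p$-power of this function comes from an element $g\in\cO(Y_1)$. The pull-backs of $g$ under the action and the projection $G^0\times Y_1\to Y_1$ agree pointwise, so their difference is nilpotent. A further $p$-power of $g$ is thus $G^0$-invariant. Hence $f$ takes finitely many values and is constant.

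Now put $V=U/[U,U]$. We have $\cO(V)^T\subset\cO(U)^B=k$. Choose non-zero $T$-eigenfunctions that generate $\cO(V)$ and vanish at the identity. Since $\cO(V)$ is a domain, a non-trivial relation with non-negative coefficients among their weights would produce a non-constant invariant monomial. So some cocharacter $\xi$ of $T$ is negative on all these weights, and hence positive on $\Lie V$. The subgroup of $U$ contracted by $\xi$ is smooth with Lie algebra $(\Lie U)_{>0}$, so it surjects onto $V$. As $U$ is nilpotent, this subgroup is all of $U$. Thus $G$ has graded radical.

Finally, Proposition~\ref{p:gradings} and Lemma~\ref{l:highest} give $\HH^*(G^0,k)=k$. Therefore $\HH^*(\pi_0(G),k)=\HH^*(G,k)$. This is a direct summand of $\HH^*(G,\cO(G))$, by evaluation at the identity, and so vanishes in positive degrees. A finite group of order divisible by $p$ has non-zero cohomology mod $p$ in some positive degree \cite{Sw}.
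\end{proof}

\subsection{Characteristic zero}

Here invariant functions need not extend over nilpotent thickenings. We use top-degree differential forms instead. A disconnected group can act on these through a sign, and we avoid the sign by choosing $s$ suitably. The next lemma comes from Karoubi's study of oriented conjugacy classes in equivariant K-theory \cite{Ka}. We include a proof.

\begin{lemma}\label{l:oriented}
Let a finite group $\Gamma$ act on a finite-dimensional real vector space $\mathfrak a$. There is an element $\gamma\in\Gamma$ whose centralizer acts with determinant $1$ on $\mathfrak a^\gamma$.
\end{lemma}

\begin{proof}
Choose an invariant inner product, and let $\mathrm{Cl}(\mathfrak a)$ be the complex Clifford algebra. The superalgebra $\mathrm{Cl}(\mathfrak a)\rtimes\Gamma$, with $\Gamma$ even, is semisimple. Each of its simple factors is a matrix superalgebra or has the form $\mathrm M_m(\mathbb C)[\epsilon]$, with $\epsilon$ odd and $\epsilon^2=1$. It therefore carries a non-zero linear form $\tau$ vanishing on supercommutators: take the supertrace, or the trace of the coefficient of $\epsilon$.

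Choose $\gamma$ such that $\tau_\gamma(c)=\tau(c\gamma)$ is non-zero on $\mathrm{Cl}(\mathfrak a)$. For $a\in\mathfrak a$ and homogeneous $c$, we have
\begin{equation}\label{eq:supertrace}
\tau_\gamma\bigl(ac-(-1)^{|c|}c\,\gamma(a)\bigr)=0.
\end{equation}
Let $\mathfrak a'$ be the orthogonal complement of $\mathfrak a^\gamma$. For $a\in\mathfrak a'$, the argument in \eqref{eq:supertrace} is $(a-\gamma a)c$ plus terms with fewer factors from $\mathfrak a'$. Since $1-\gamma$ is invertible on $\mathfrak a'$, induction shows that $\tau_\gamma$ is non-zero on $\mathrm{Cl}(\mathfrak a^\gamma)$.

Let $e_1,\dots,e_d$ be an orthonormal basis of $\mathfrak a^\gamma$. If a monomial $m$ in this basis omits $e_j$, then \eqref{eq:supertrace} with $a=e_j$ and $c=e_jm$ gives $\tau_\gamma(m)=0$. Hence $\tau(e_1\cdots e_d\gamma)\ne0$. Conjugation by an element $z$ centralizing $\gamma$ preserves $\tau$ and multiplies $e_1\cdots e_d\gamma$ by $\det(z|\mathfrak a^\gamma)$.
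\end{proof}

\begin{proposition}\label{p:char0}
If $k$ has characteristic zero and \eqref{eq:H} holds, then $G$ has graded radical.
\end{proposition}

\begin{proof}
Suppose not. Choose a Levi decomposition $G=\Ru G\rtimes L$ with $T\subset L$. Let $N\subset L$ be the common normalizer of $B$ and $T$. Then $N^0=T$ and $N_G(B)=U\rtimes N$. The $N$-module $V=U/[U,U]$ is the direct sum of the image of $\Ru G$ and the span of the simple root spaces of $L^0$. Every weight of $\Lie U$ is a non-empty sum of weights of $V$.

\textbf{A closed orbit.}
Let $\Sigma$ be the largest linear subspace of the real cone spanned by the weights of $\Lie\Ru G$. Since the radical is not graded, at least one of these weights lies in $\Sigma$. Those that do span $\Sigma$ as a cone.

The space $\Sigma$ is stable under $N$ and under the Weyl group. So each root of $L^0$ either lies in $\Sigma$ or has a coroot vanishing on $\Sigma$. By averaging, choose a Weyl-invariant linear form $\xi$ that vanishes on $\Sigma$ and is positive on the remaining weights of $\Lie\Ru G$. Let $\eta$ be the sum of the coroots of the positive roots outside $\Sigma$. For small $\varepsilon>0$, the form $\xi+\varepsilon\eta$ vanishes on $\Sigma$ and is positive on all weights of $\Lie U$ outside $\Sigma$. It follows that $V$ has weights in $\Sigma$, and that they span $\Sigma$ as a cone.

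Choose $v\in V$ whose non-zero weight components are exactly those with weight in $\Sigma$. We require that its coordinate $e_\beta$ in the root space of each simple root $\beta\in\Sigma$ is non-zero. Then $v\ne0$. The orbit $Tv$ is closed, because the cone spanned by the weights of $v$ is a linear subspace.

\textbf{The choice of $s$.}
Apply Lemma~\ref{l:oriented} to the finite image of the stabilizer $N_v$ in the automorphism group of $X_*(T)\otimes\mathbb R$. Lift the resulting element to $s\in N_v$.

Choose non-zero root vectors $e_\beta$ also for the simple roots outside $\Sigma$, and let $e$ be the sum of all the $e_\beta$. The torus generated by the simple coroots belonging to roots outside $\Sigma$ fixes $v$. It acts transitively on the possible choices of these additional vectors. After multiplying $s$ by an element of this torus, we may therefore assume that $s$ fixes both $v$ and $e$.

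Choose $n\ge1$ with $s^n\in T$. Since $s^n$ fixes $e$, it is central in $L^0$. Let $T'$, $C$ and $Y$ be as in Lemma~\ref{l:fiber}. Put $Z=Z_N(s)$. The stabilizer of $C$ in $N_G(B)$ is $B'=BZ$. Let $\theta$ be the character of $B'$ on $\det\Lie(T/T')$. As a $Z$-module, $\Lie(T/T')$ is isomorphic to $(\Lie T)^s$. By the choice of $s$,
\begin{equation}\label{eq:sign}
\theta\text{ is trivial on the stabilizer }Z_v.
\end{equation}

\textbf{An upper bound.}
The variety $\widetilde Y=G\times^{B'}C$ is smooth of pure dimension $\dim Y$, and conjugation defines a proper map $\mu\colon\widetilde Y\to Y$. We claim that $\mu$ is birational onto its reduced image $Y'$.

For $x\in C$ we have $x^n\in s^nU$. The condition that $s^{-n}x^n$ maps to a regular unipotent element of $L^0$ is open in the irreducible variety $C$, and it holds for $x=s\exp(e)$. For such $x$, the only Borel subgroup containing $x^n$ is $B$. If also $x\in gCg^{-1}$, then $g$ normalizes $B$. Both $C$ and $gCg^{-1}$ are then preimages of $T$-conjugacy classes in $N$. They meet, so they coincide, and $g\in B'$. The fiber of $\mu$ over $x$ is thus a single point. As the characteristic is zero, the claim follows.

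So $Y'$ is a union of irreducible components of $Y$. Duality gives $G$-equivariant injections of dualizing sheaves
\[
\mu_*\omega_{\widetilde Y}\hookrightarrow\omega_{Y'}=\mathcal{H}om(\cO_{Y'},\omega_Y)\hookrightarrow\omega_Y,
\]
where $\mu_*$ and $\mathcal Hom$ are underived. The first map is the trace; it is injective because it is generically invertible and its source is torsion-free. Since $Y$ is a complete intersection of invariant functions, $\omega_Y\cong\omega_G|_Y$ equivariantly.

Left translation trivializes the tangent bundles of $G$ and $C$, compatibly with conjugation. Their fibers are $\Lie G$ and $\Lie(T'U)$. The normal bundle of $C$ in $\widetilde Y$ is constant with fiber $\Lie G/\Lie B$. So the restriction of $\omega_{\widetilde Y}\otimes\mu^*\omega_G^{-1}$ to $C$ is $\cO_C\otimes\theta$. Taking invariant sections, we obtain an injection
\begin{equation}\label{eq:bound}
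(\cO(C)\otimes\theta)^{B'}\hookrightarrow\cO(Y)^G.
\end{equation}
By Lemma~\ref{l:fiber}, the left side is finite-dimensional.

\textbf{The contradiction.}
The group $B'$ acts transitively on $C/U=sT'$, and the stabilizer of $s$ is $UZ$. So the left side of \eqref{eq:bound} equals $(\cO(sU)\otimes\theta)^{UZ}$. Since $s$ is semisimple, we have a surjection
\[
sU\to V/(1-s)V\cong V^s,\qquad su\mapsto\bar u.
\]
It is $Z$-equivariant and invariant under conjugation by $U$. Hence $(\cO(V^s)\otimes\theta)^Z$ is finite-dimensional.

On the other hand, the orbits $Z\cdot cv\subset V^s$, for $c\in k^\times$, are closed. Indeed, $Z^0$ is a subtorus of $T$ and $Tv$ is closed. Infinitely many of these orbits are distinct, since $0$ lies in the closure of their union. By \eqref{eq:sign}, each carries a non-zero invariant section of $\cO\otimes\theta$. As $Z$ is linearly reductive, invariant sections on any finite union of them extend to $V^s$. So $(\cO(V^s)\otimes\theta)^Z$ is infinite-dimensional, a contradiction.
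\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:classification}
For a smooth affine group $G$ over an algebraically closed field $k$, the following are equivalent.
\begin{enumerate}
\item The category $\D_\pf(\BB G)$ has a full exceptional collection.
\item Condition \eqref{eq:H} holds.
\item The group $G$ has graded radical and $|\pi_0(G)|$ is invertible in $k$.
\end{enumerate}
In this case, the collection can be chosen to consist of representations.
\end{theorem}

\begin{proof}
Proposition~\ref{p:hochschild} shows that (a) implies (b). Propositions~\ref{p:charp} and~\ref{p:char0} show that (b) implies (c). Assume (c). Then $\BB G$ has a grading by Proposition~\ref{p:gradings}, and Theorem~\ref{t:graded} applies. Each $S_i$ is a disjoint union of copies of $\Spec k$, on which $\alpha_i$ is trivial. Each component is thus generated by mutually orthogonal exceptional objects. They are representations because $\Phi_i$ is t-exact. Ordering them arbitrarily within each component gives (a).
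\end{proof}

\begin{corollary}\label{c:local}
Let $X\to S$ be a gerbe with smooth affine inertia and finite component group. The following are equivalent.
\begin{enumerate}
\item Locally on $S$, the category $\D_\pf(X)$ has a semi-orthogonal decomposition into categories $\D^\fs_{\pf,\alpha_i}(S_i)$ attached to coverings, given by linear functors that yield such a decomposition after every affine base change.
\item Every geometric stabilizer satisfies Theorem~\ref{t:classification}(c).
\end{enumerate}
\end{corollary}

\begin{proof}
Under (a), base change to a geometric point gives a full exceptional collection, so Theorem~\ref{t:classification} gives (b). The converse follows from Proposition~\ref{p:gradings} and Theorem~\ref{t:graded}.
\end{proof}

\begin{example}
Parabolic subgroups of connected reductive groups have full exceptional collections, and so does $\Ga^n\rtimes\GL_n$. The group $\Ga^n\rtimes\mathrm{SL}_n$ has none. Let $\Gm$ act on $\Ga^2$ with weights $2$ and $-1$, in characteristic zero. Every simple representation of $\Ga^2\rtimes\Gm$ is exceptional, since $\bigwedge^*\Lie\Ga^2$ has weights $0,2,-1,1$. Nevertheless, there is no full exceptional collection.
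\end{example}

\section{Unbounded complexes}\label{s:unbounded}

One might expect the categories $\im\Phi_i$ of Theorem~\ref{t:graded} to generate all of $\D_\qc(X)$ under coproducts. We show that this fails already over a field. Hall, Neeman and Rydh \cite{HNR} used the cohomology of $\Ga$ in characteristic $p$ to rule out compact generation. The same cohomology ring rules out generation by perfect complexes, compact or not.

\begin{theorem}\label{t:unbounded}
Let $G$ be a smooth affine group over an algebraically closed field $k$. The perfect complexes generate $\D_\qc(\BB G)$ as a localizing subcategory if and only if $k$ has characteristic zero or $G^0$ is a torus.

In particular, if $G$ satisfies Theorem~\ref{t:classification}(c), then the categories $\im\Phi_i$ generate $\D_\qc(\BB G)$ if and only if $k$ has characteristic zero or $G$ is linearly reductive.
\end{theorem}

\begin{proof}
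If $k$ has characteristic zero or $G^0$ is a torus, then $\D_\qc(\BB G)$ is compactly generated \cite[Theorem~A]{HR2}, and compact objects are perfect. Otherwise, $k$ has positive characteristic and $G$ contains a copy of $\Ga$.

The ring $H=\HH^*(\Ga,k)$ is free over a polynomial ring on infinitely many generators of degree two \cite[I.4.27]{Ja}. Taking powers of these, we get a regular sequence $y_1,y_2,\dots$ with $\deg y_n=2n$. Put $M_0=k$ and define $M_n\in\D^{\le0}_\qc(\BB\Ga)$ by triangles
\[
M_n\to M_{n-1}\xrightarrow{y_n}M_{n-1}[2n].
\]
By induction and regularity, $\HH^*(\Ga,M_n)$ is a shift of $H/(y_1,\dots,y_n)$, and its map to $\HH^*(\Ga,M_{n-1})$ is zero. Hence $M=\lim_nM_n$ satisfies $\RHom(k,M)=0$. Since $k$ is the only simple representation of $\Ga$, the object $M$ is right orthogonal to all perfect complexes.

The fiber of $M_n\to M_{n-1}$ lies in degrees at most $1-2n$. So each truncated tower $(\tau_{\ge-j}M_n)_n$ is eventually constant. By left completeness, its eventual value is $\tau_{\ge-j}M$. In particular, $\tau_{\ge0}M=k$ and $M\ne0$.

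The quotient $G/\Ga$ is quasi-affine, because $\Ga$ has no non-trivial homomorphisms to $\Gm$. Thus $h\colon\BB\Ga\to\BB G$ is quasi-affine and $h_*$ is conservative \cite[Corollary~2.8]{HR}. By adjunction, $h_*M$ is a non-zero object right orthogonal to $\D_\pf(\BB G)$.

For the last assertion, the categories $\im\Phi_i$ generate the same localizing subcategory as the perfect complexes. By Nagata's theorem, a smooth group in characteristic $p$ with tame component group is linearly reductive exactly when its identity component is a torus.
\end{proof}

\end{document}
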